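\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Metric Entropy Determines the Cost of Federated Privacy\\ in Functional Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimax rates under federated differential privacy have been derived for one smoothness class at a time. Without privacy, a single equation involving metric entropy gives the rate for all sufficiently regular classes. This paper establishes the corresponding equation for functional mean estimation under heterogeneous federated privacy constraints.

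Let the curves lie in an arbitrary convex class whose entropy numbers decay like $k^{-\alpha}$. For $\alpha>1$ and a common design, we show that the entropy alone determines the minimax risk, up to a factor $\log(1/\delta)$, for any number of servers and any sample sizes and privacy budgets. The lower bound allows full interaction, and a one-shot protocol attains it. Under the independent design the same rate holds, with one more logarithm, for translation invariant classes.

The threshold $\alpha=1$ cannot be lowered. For a single server observing a fixed curve in white noise, the threshold is $\alpha=1/2$. As a consequence, we correct the rate previously stated for H\"older curves on a common grid: the common design carries no additional privacy penalty.
\end{abstract}

\section{Introduction}

Growth curves, sensor traces and other functional data are often held by institutions that cannot pool them. Federated differential privacy (FDP) models this situation by requiring that whatever an institution releases protect each of its individuals. The basic statistical question is how much accuracy this requirement costs.

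Cai, Chakraborty and Vuursteen \cite{CCV} studied this question for the mean of discretely sampled H\"older curves. Their estimators use wavelets and local polynomials, and their lower bounds use a cube of wavelet coefficients inside the H\"older ball. Other nonparametric results under FDP rest on similar explicit constructions. They leave open which feature of a function class is responsible for the cost of privacy.

Without privacy, the answer has long been known. The minimax rate is found by balancing metric entropy against sample size \cite{LeCam,Birge,YB}. Two obstacles stand in the way of a private version. First, when $\delta>0$, a private algorithm can select from a huge, well separated set almost for free, so a packing does not by itself give the right lower bound. Second, the general entropy-based estimators compare exponentially many candidates on the pooled sample, which no server holds.

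We overcome both obstacles for convex classes. Suppose that the class can be covered by $2^D$ balls of radius about $a(D)$. Let server $s$ hold $n_s$ individuals, with $m$ measurements each and privacy budget $\eps_s$. Then the nonparametric part of the minimax risk is $a(D_*)^2$, where $D_*$ solves
\begin{equation}\label{eq:rate}
D=m\,a(D)^2\sum_{s=1}^S\min\Big\{n_s,\frac{n_s^2\eps_s^2}{D}\Big\}.
\end{equation}
Without the second entry of the minimum, this is Le Cam's equation.

Our contributions are as follows. First, we prove the lower bound given by \eqref{eq:rate} for every convex class whose entropy numbers decay regularly with an exponent $\alpha>1/2$. The proof turns a packing into a continuous prior by projecting a Gaussian vector onto its convex hull. Second, we attain this bound when $\alpha>1$. Here wavelets are replaced by a multiresolution analysis built from the class itself, using regular $M$-ellipsoids. Third, we show that neither threshold can be lowered. Finally, we revisit the comparison of the two designs in \cite{CCV} and reach a different conclusion.

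\subsection{Problem Formulation}

Let $H$ be a real separable Hilbert space and let $\cF\subset H$ be compact and convex. A random curve $X$ takes values in $\cF$, and the target is $f=\E X$. Server $s\in\{1,\dots,S\}$ holds $n_s$ individuals, and $N=\sum_sn_s$. All individuals are independent, and each contributes a record $Z$ of one of the following two types.

\emph{Common design.} The record is $Z=X+m^{-1/2}W$, where $W$ is standard Gaussian white noise on $H$, independent of $X$. Taking $H=\R^m$ with $\|v\|^2=m^{-1}\sum_jv_j^2$ gives the measurements $X(\zeta_j)+\xi_j$ at $m$ shared points, with $N(0,1)$ errors. Taking $H=L_2$ gives the continuous version of this model.

\emph{Independent design.} Here $H=L_2(\mathbb T)$ for a torus $\mathbb T$ of unit volume and any dimension, and the functions in $\cF$ are bounded by $R$. The record is $Z=(\zeta_j,Y_j)_{j\le m}$ with $Y_j=X(\zeta_j)+\xi_j$. The $\zeta_j$ are uniform and the $\xi_j$ are $N(0,1)$, independent of each other and of $X$.

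In a \emph{protocol}, the servers write finitely many messages on a public board. Each message is a randomized function of the sender's records and of the current board, which may contain public random numbers. The final board is the transcript $T$, and the estimator $\hat f$ is a function of $T$. A protocol is \emph{one-shot} if each server sends one message and ignores the board.

\begin{definition}
A protocol is $(\boldsymbol\eps,\boldsymbol\delta)$-FDP if, for every $s$, every event $B$, and all data $z,z'$ that differ in one record of server $s$,
\[
\mathbb P(T\in B\mid z)\le e^{\eps_s}\,\mathbb P(T\in B\mid z')+\delta_s .
\]
\end{definition}

For one-shot protocols this is the definition used in \cite{CCV}. The minimax risk is
\[
\cR=\inf\ \sup\ \E\|\hat f-f\|^2 ,
\]
with the infimum over FDP protocols and estimators, and the supremum over all laws of $X$ on $\cF$. We write $\cR_0\le\cR$ for the same quantity when $X=f$ is not random.

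\subsection{Related work}

The closest work is \cite{CCV}, together with \cite{XLY}, which treats Sobolev curves under the independent design. Regression over Besov balls under heterogeneous FDP is studied in \cite{CCVreg}. For local privacy, \cite{RS} gives a general theory for real functionals, and \cite{BDKS} finds an elbow in the rates over Besov balls. That elbow is the source of our example for $\alpha<1$.

The non-private entropy theory is due to \cite{LeCam,Birge,YB}; see \cite{Neykov} for general convex sets. For one server and $\delta=0$ it has a known analogue, with lower bounds from packing \cite{HT,ASZ} and upper bounds from private hypothesis selection \cite{BKSW}. For linear queries, \cite{NTZ} combines Gaussian noise shaped by a recursive choice of ellipsoids with a least squares projection, and \cite{KN} derives lower bounds from Gaussian width. Those results concern arbitrary databases, and their guarantees lose logarithms of the dimension. Our protocol follows the general plan of \cite{NTZ}. Pisier's ellipsoids \cite{Pisier} allow us to remove all dependence on the ambient dimension. The analysis of projections through localized Gaussian widths is standard \cite{Chatterjee}.

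Our bound on the Fisher information of a private transcript (Lemma~\ref{lem:fisher}) is the fingerprinting argument of \cite{BUV,CWZ}, in the form used in \cite{CCVreg}; see \cite{BCO} for the local model. Van Trees bounds for interactive federated protocols appear in \cite{APP,CaiLi}. Lemma~\ref{lem:vt} is a relative of the Bayesian Cram\'er--Rao bounds of \cite{ALPC}. The new ingredient in the lower bound is Lemma~\ref{lem:prior}, which makes such arguments applicable when only the entropy of the class is known.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the minimax rates and the limits of their validity. Section~\ref{sec:methods} describes the protocol, and Section~\ref{sec:lower} presents the lower bound. All proofs are in the Supplementary Material that follows the references.

\subsection{Notation, definitions and assumptions}

The entropy number $e_k(\cF)$ is the infimum of the radii $t$ for which $2^k$ balls of radius $t$ cover $\cF$. Fix $0<\alpha\le\beta$, $A\ge1$, and a function $a:[1,\infty)\to(0,1]$ with
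\[
a(1)=1,\qquad u^{-\beta}\le a(uD)/a(D)\le u^{-\alpha}\quad\text{for all }u,D\ge1 .
\]
The main example is $a(D)=D^{-\alpha}$. The general form accommodates logarithmic factors. Our basic assumption is
\begin{itemize}
\item[(E)] $A^{-1}a(k)\le e_k(\cF)\le A\,a(k)$ for all integers $k\ge1$.
\end{itemize}
We sometimes add a condition on Kolmogorov widths, which H\"older balls satisfy:
\begin{itemize}
\item[(W)] for every $k\ge1$, $\cF$ lies within distance $A\,a(k)$ of an affine subspace of dimension at most $k$.
\end{itemize}

Put $\Gamma_s(D)=n_s\wedge(n_s^2\eps_s^2/D)$ and $\Gamma(D)=\sum_s\Gamma_s(D)$. The function $\Gamma$ is nonincreasing, and $\Gamma(1)/D\le\Gamma(D)\le N$ for $D\ge1$. Throughout we assume
\begin{equation}\label{eq:standing}
0<\eps_s\le1,\qquad 0\le\delta_s\le\big(\eps_s^2/(mN)\big)^2,\qquad\Gamma(1)\ge1 ,
\end{equation}
and we write $\delta'=\min_s\delta_s$. Equation \eqref{eq:rate} then has a unique solution $D_*\ge1$. With $r=a(D_*)$, it reads
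\begin{equation}\label{eq:r}
\frac{r^2}{D_*}=\frac1{m\Gamma(D_*)} .
\end{equation}

Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\alpha,\beta,A$ and $R$. We use the following standard facts \cite{LT}. The expected value of a seminorm of a centered Gaussian vector is monotone in the covariance, and its second moment is at most a constant times its squared first moment. We also use the inequalities of Sudakov and Dudley.

\section{Main results}\label{sec:main}

\subsection{Optimal performance under the common design}

\begin{theorem}\label{thm:common}
Let $\cF$ be any compact convex class satisfying {\rm(E)} with $\alpha>1$. Under the common design,
\begin{equation}\label{eq:main}
\frac1{\Gamma(1)}+a(D_*)^2\ \lesssim\ \cR\ \lesssim\ \log(2/\delta')\Big(\frac1{\Gamma(1)}+a(D_*)^2\Big).
\end{equation}
The upper bound is attained by a one-shot protocol. If {\rm(W)} also holds, then $\alpha>1/2$ suffices.
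\end{theorem}

The term $1/\Gamma(1)$ is the cost of estimating one bounded mean. It comes from the variation between curves. The second term depends on $\cF$ only through its entropy. The theorem includes the central model ($S=1$) and the local model ($n_s=1$).

\begin{remark}\label{rem:zcdp}
The factor $\log(2/\delta')$ comes from calibrating the Gaussian mechanism. Suppose instead that the transcript must be $(\eps_s^2/2)$-zero-concentrated private \cite{BS} with respect to the records of each server $s$. Then our proofs give $\cR\asymp1/\Gamma(1)+a(D_*)^2$, with no logarithm.
\end{remark}

\begin{corollary}\label{cor:hom}
In Theorem~\ref{thm:common}, let $a(D)=D^{-\alpha}$, $n_s=n$ and $\eps_s=\eps$. Up to the factor $\log(2/\delta')$, the minimax risk is of order
\[
(Sn)^{-1}+(Sn^2\eps^2)^{-1}+(Smn)^{-\frac{2\alpha}{2\alpha+1}}+(Smn^2\eps^2)^{-\frac{\alpha}{\alpha+1}} .
\]
\end{corollary}

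Known entropy calculations in $L_2$ now translate directly into federated minimax rates. Examples are:
\begin{itemize}
\item uniformly bounded convex functions on $[0,1]$, with $\alpha=2$ \cite{GS};
\item Besov balls $B^{\nu}_{p,q}([0,1]^d)$ with $p,q\ge1$ and $\nu>d$, with $\alpha=\nu/d$ \cite{ET};
\item shallow $\mathrm{ReLU}^k$ networks of bounded variation norm on the unit ball of $\R^d$, $2\le d\le2k$, with $\alpha=\frac12+\frac{2k+1}{2d}$ \cite{SX}.
\end{itemize}

\subsection{Optimal performance under the independent design}

\begin{theorem}\label{thm:indep}
Let $\cF$ satisfy {\rm(E)} with $\alpha>1$ and be invariant under the translations of $\mathbb T$. Under the independent design, \eqref{eq:main} holds with $\log(2/\delta')$ replaced by $\log(2/\delta')\log(2mN)$. The upper bound is attained by a one-shot protocol.
\end{theorem}

Thus the four-term rate of Corollary~\ref{cor:hom}, found in \cite{CCV,XLY} for H\"older and Sobolev balls, is shared by all invariant convex classes with the same entropy. Unlike \cite{CCV}, we take $m$ to be the same on all servers.

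\subsection{Comparison of the two designs}

Theorem~\ref{thm:common} also settles the common design problem as posed in \cite{CCV}.

\begin{corollary}\label{cor:holder}
Let $X$ take values in the H\"older ball $\mathcal H^\alpha(R)$ on $[0,1]$, with $\alpha>1/2$. Let it be measured at the points $j/m$, and let the loss be the squared $L_2[0,1]$ distance. Take $a(D)=D^{-\alpha}$. Up to the factor $\log(2/\delta')$, the minimax risk is of order
\[
m^{-2\alpha}+\frac1{\Gamma(1)}+D_*^{-2\alpha}.
\]
\end{corollary}

This differs from Theorem~1 and Corollary~2 of \cite{CCV} (version of December 2024). There the homogeneous rate contains the term $(Sn^2\eps^2)^{-2\alpha/(2\alpha+1)}$ for every $m$. By Corollary~\ref{cor:holder}, the privacy term is $(Sn^2\eps^2)^{-1}$ once $m$ is large. The discrepancy arises in the lower bound of \cite{CCV}, which perturbs each curve by bumps of unit height and width $2^{-L}$. Such curves have H\"older norm of order $2^{L\alpha}$, so that argument concerns the larger model in which only the mean is smooth.

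For H\"older curves, the two designs therefore differ only by the classical discretization error $m^{-2\alpha}$ of \cite{CY}, up to logarithms. For other classes, privacy can cost polynomially more under the independent design, as Theorem~\ref{thm:sharp}(c) shows.

\subsection{When does entropy determine the rate?}

With a single server, the condition on $\alpha$ can be relaxed and the logarithm disappears.

\begin{theorem}\label{thm:central}
Let $S=m=1$ and let $\cF$ satisfy {\rm(E)} with $\alpha>1/2$. Under the common design, $\cR_0\asymp a(D_*)^2$ for every $\delta$ allowed by \eqref{eq:standing}, including $\delta=0$.
\end{theorem}

This covers, for example, the shallow network classes above in every dimension. The next theorem shows that the restrictions in Theorems~\ref{thm:common}--\ref{thm:central} are needed.

\begin{theorem}\label{thm:sharp}
In each case below there is a compact convex class that satisfies {\rm(E)} with $a(D)=D^{-\alpha}$ and has the stated property.
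\begin{enumerate}
\item[(a)] Let $1/2<\alpha<1$, $n_s=\eps_s=m=1$ and $\delta_s=S^{-2}$. Under the common design, $\cR_0\gtrsim S^{-\frac{2\alpha-1}{2\alpha}}$ for large $S$. This is polynomially larger than $a(D_*)^2=S^{-\frac{\alpha}{\alpha+1}}$.
\item[(b)] Let $\alpha<1/2$ and $S=m=1$. Under the common design, $\cR_0$ is polynomially smaller than $a(D_*)^2$ along a sequence of $(n,\eps,\delta)$ satisfying \eqref{eq:standing}.
\item[(c)] Let $\alpha>1$ and $S=m=1$. Under the independent design, $\cR_0\gtrsim(n\eps)^{-\frac{2\alpha}{2\alpha+1}}$. For $\eps=n^{-1/2}$, this is polynomially larger than the rate in \eqref{eq:main}.
\end{enumerate}
\end{theorem}

We do not settle the boundary cases, $\alpha=1$ for many servers and $\alpha=1/2$ for one server.

\section{Methods for Private Estimation over a Convex Class}\label{sec:methods}

\subsection{A multiresolution analysis adapted to the class}

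Let $K=\cF-\cF$ and $D_l=2^l$ for $l\ge0$. The set $K$ is symmetric and convex. The upper bound in (E) gives $\operatorname{diam}\cF\le4A$, because a segment in $\cF$ is covered by two balls. Since $e_{2k}(K)\le2e_k(\cF)$, it also gives $e_k(K)\lesssim a(k)$.

\begin{lemma}\label{lem:mra}
Suppose that $e_k(K)\lesssim a(k)$. Let $0<\theta<1$, let $V\subset H$ be a finite-dimensional subspace, and let $g$ be standard Gaussian on $V$. There is an orthogonal decomposition $V=\bigoplus_{l\ge0}E_l$ with $\dim E_l\le D_l$ whose projections $P_l$ satisfy, for all $t>0$,
\begin{equation}\label{eq:width}
w_l(t):=\E\sup_{x\in K,\ \|x\|\le t}\ip{P_lg}{x}\ \le\ C_\theta\sqrt{D_l}\;a(D_l)^\theta\,t^{1-\theta}.
\end{equation}
If $K$ and $V$ are invariant under a compact group of linear isometries, the $E_l$ can be chosen invariant.
\end{lemma}

When $\alpha>1$, fix $\theta\in(1/\alpha,1)$ and $\gamma\in(0,1/2)$ with $1+\gamma<\alpha\theta$. By compactness, we can choose $V$ so that every point of $K$ is within distance $r$ of $V$. We then apply the lemma. Under the independent design, $V$ consists of all trigonometric polynomials up to a sufficiently high degree, and the group is that of translations.

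When we rely on (W) instead, fix $\gamma\in(0,1/2)$ with $\gamma<\alpha-1/2$. Let $V_l$ be the sum of the linear parts of the subspaces in (W) for $k=1,2,4,\dots,2^{l-1}$, with $V_0=V_{-1}=\{0\}$. Put $E_l=V_l\ominus V_{l-1}$, keep only the levels with $D_l\le D_*$, and let $V$ be their sum.

Let $\rho_l=\sup_{x\in K}\|P_lx\|$. In the first construction, $\rho_l\lesssim w_l(4A)\lesssim D_l^{1/2-\alpha\theta}$. In the second, $\rho_l\lesssim a(D_l)\le D_l^{-\alpha}$. In both,
\begin{equation}\label{eq:radii}
\sum_l\rho_l^2D_l^{1+2\gamma}\lesssim1,\qquad\sup_{x\in K}\|x-P_Vx\|\lesssim r .
\end{equation}

\subsection{An optimal algorithm}

Fix $f_0\in\cF$. Under the independent design, let $\phi_l(t)\in E_l$ represent evaluation at $t$. By invariance, $\|\phi_l(t)\|^2$ is constant in $t$, and hence equals $\dim E_l$. Each record yields the statistic
\[
U_l=P_l(Z-f_0)\quad\text{(common)},\qquad
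U_l=\frac1m\sum_{j=1}^m\big(Y_j-f_0(\zeta_j)\big)\phi_l(\zeta_j)\quad\text{(independent)} .
\]
In both designs, $\E[U_l\mid X]=P_l(X-f_0)$.

Let $\kappa=1$ under the common design and $\kappa=\log(2D_*)$ under the independent design. Define
\[
b_l=\Big(\frac{D_l}{D_*}\vee\frac{D_*}{D_l}\Big)^{\gamma},\qquad
\pi_l=c_0\big(D_l^{-\gamma}+b_l^{-1}\big),\qquad
\tau_l=\rho_l+C_0\sqrt{\frac{\kappa D_lb_l}{m}} .
\]
Here $c_0$ is small enough that $\sum_l\pi_l\le1$, and $C_0$ is a large constant. The number $\pi_l$ is the share of the privacy budget spent on level $l$, and $\tau_l$ is its clipping radius.

Call a level \emph{fine} if $D_l>D_*$ and $\rho_l^2<D_l/m$, and \emph{coarse} otherwise. Put $D_l'=D_*$ at fine levels and $D_l'=D_l$ at coarse levels.

\medskip
\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Write $[u]_\tau$ for the projection of $u$ onto the ball of radius $\tau$. For each level $l$, server $s$ releases
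\[
T_l^{(s)}=\frac1{n_s}\sum_{i=1}^{n_s}\big[U^{(s)}_{i,l}\big]_{\tau_l}
+\mathcal N\Big(0,\ \frac{8\tau_l^2\log(2/\delta_s)}{\pi_ln_s^2\eps_s^2}\,I_{E_l}\Big),
\]
with noise independent across servers and levels.
\item The central server forms $\bar T_l=\sum_s\omega_{sl}T_l^{(s)}$, where $\omega_{sl}=\Gamma_s(D_l')/\Gamma(D_l')$.
\item It returns $\hat f=\Pi_\cF\big(f_0+\sum_l\bar T_l\big)$, where $\Pi_\cF$ is the metric projection onto $\cF$.
\end{enumerate}

\begin{theorem}\label{thm:upper}
Under the assumptions of Theorem~\ref{thm:common} or Theorem~\ref{thm:indep}, with $\delta'>0$, Algorithm~1 is $(\boldsymbol\eps,\boldsymbol\delta)$-FDP. For every law of $X$ on $\cF$,
\[
\E\|\hat f-f\|^2\lesssim\kappa\log(2/\delta')\Big(\frac1{\Gamma(1)}+r^2\Big).
\]
\end{theorem}

\begin{remark}
The fine levels cannot simply be dropped, since a general class is not well approximated by any subspace of dimension $D_*$. They also explain the threshold. At dimension $D>D_*$, the standard deviation of the privacy noise per coordinate grows like $D^{1/2}$, while the width \eqref{eq:width} decays almost like $D^{1/2-\alpha}$. The product is summable over levels when $\alpha>1$. We make no claim about the time needed to compute the subspaces $E_l$ or the final projection.
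\end{remark}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\cF$ be compact and convex, and consider either design.
\begin{enumerate}
\item[(a)] $\cR\gtrsim(\operatorname{diam}\cF)^2/\Gamma(1)$.
\item[(b)] If {\rm(E)} holds with $\alpha>1/2$, then $\cR_0\gtrsim a(D_*)^2$. The lower bound in {\rm(E)} is needed only for $k\le CD_*$.
\end{enumerate}
\end{theorem}

Our priors have the form $f=\psi(g)$, with $g$ a standard Gaussian vector. The first lemma shows that the class supports such a prior with the essential properties of a cube of dimension $D$: its total variance is of order $D$ times its squared Lipschitz constant. We write $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$ for the operator and Hilbert--Schmidt norms.

\begin{lemma}\label{lem:prior}
Let $\alpha>1/2$ and let $D\ge1$ be an integer. Suppose that $e_k(\cF)\le A\,a(k)$ for all $k$, and that $e_{2D}(\cF)\ge a(2D)/A$. Then there are $d<\infty$ and a smooth map $\psi:\R^d\to\cF$ such that, for all $y$,
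\[
\|\nabla\psi(y)\|_{\rm op}\lesssim\frac{a(D)}{\sqrt D},\qquad
\|\nabla\psi(y)\|_{\rm HS}\lesssim a(D),\qquad
\E\|\psi(g)-\E\psi(g)\|^2\gtrsim a(D)^2 .
\]
Under the independent design, also $\|\nabla_y[\psi(y)(t)]\|\le2R$ for almost every $t$.
\end{lemma}

The second lemma takes the place of the van Trees inequality. Suppose that, given $g=y$, the records follow a smooth parametric model with mean curve $\psi(y)$ and total score $\dot\ell$ with respect to $y$. We assume that the Fisher information is bounded and that expectations of bounded statistics can be differentiated under the integral. Both conditions hold in the Gaussian and Bernoulli models used below.

\begin{lemma}\label{lem:vt}
If $\psi$ is bounded and smooth, and $\|\nabla\psi\|_{\rm op}\le\lambda$, then every estimator based on $T$ satisfies
\[
\E\|\hat f-\psi(g)\|^2\ \ge\ \E\|\psi(g)-\E\psi(g)\|^2-\lambda^2\,\E\big\|\E[\dot\ell\mid T,g]\big\|^2 .
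\]
\end{lemma}

The third lemma bounds the last term.

\begin{lemma}\label{lem:fisher}
Let the records be independent and identically distributed, and let $T$ be the transcript of an FDP protocol. Let $h$ be a vector-valued function of one record, with mean zero and covariance $\Sigma$, and suppose that $\E\|h\|^4\le b^4$. Then
\[
\E\Big\|\E\Big[\sum_{s,i}h(Z_i^{(s)})\,\Big|\,T\Big]\Big\|^2=\sum_sJ_s,
\qquad\text{where } J_s=\E\Big\|\E\Big[\sum_ih(Z_i^{(s)})\,\Big|\,T\Big]\Big\|^2,
\]
and
\[
J_s\le\min\Big\{n_s\operatorname{Tr}\Sigma,\ \ 4n_s^2\big(\eps_s^2\|\Sigma\|_{\rm op}+\sqrt{\delta_s}\,b^2\big)\Big\}.
\]
\end{lemma}

Theorems~\ref{thm:upper} and \ref{thm:lower} together give Theorems~\ref{thm:common} and \ref{thm:indep}, because $\operatorname{diam}\cF\ge e_1(\cF)\ge1/A$ and $D_*\le mN$.

\section*{Supplementary Material}

\section{Proofs for the upper bounds}

\subsection{Proof of Lemma~\ref{lem:mra}}

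Let $\mathsf N(K_1,K_2)$ be the number of translates of $K_2$ needed to cover $K_1$. We use Pisier's theorem on regular $M$-ellipsoids \cite[Theorem~7.13 and Corollary~7.16]{Pisier}. It states that for every $0<p<2$ and every symmetric convex body $K'\subset\R^d$, there is a centered ellipsoid $\cE$ such that
\begin{equation}\label{eq:pisier}
\mathsf N(K',u\cE)\vee\mathsf N(\cE,uK')\le\exp(C_p\,d\,u^{-p})\qquad\text{for all }u\ge1 .
\end{equation}
We take $p=2\theta$. In this proof, constants may depend on $\theta$.

The construction runs from the top level down. Start with $V_l=V$ for some $l$ with $\dim V\le2^l$. Suppose that an invariant subspace $V_l$ of dimension $d\le2^l$ is given. If no group is specified, use the trivial group. We find an invariant $E_l\subset V_l$ that satisfies \eqref{eq:width} and for which $V_{l-1}=V_l\ominus E_l$ has dimension at most $2^{l-1}$. After level $0$ nothing remains.

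If $d\le2^{l-1}$, take $E_l=\{0\}$. Otherwise $d\asymp D_l$. Let $B$ be the unit ball of $V_l$, and apply \eqref{eq:pisier} to $K'=P_{V_l}K+a(d)B$.

\paragraph{Most axes of $\cE$ are short.}
Since $e_d(K)\lesssim a(d)$, we have $\mathsf N(K',C_1a(d)B)\le2^d$. Combining this with \eqref{eq:pisier} at $u=1$ gives $\mathsf N(\cE,C_1a(d)B)\le e^{C_2d}$. Put $\ell=C_1e^{4C_2}a(d)$. If more than $d/4$ semi-axes of $\cE$ exceeded $\ell$, then $\cE$ would contain a ball of radius $\ell$ and dimension greater than $d/4$. By comparison of volumes, covering that ball would take more than $e^{C_2d}$ balls of radius $C_1a(d)$, a contradiction. So the orthogonal projection $Q$ onto the span of the semi-axes of length at most $\ell$ has rank at least $3d/4$, and $Q\cE\subset\ell B$.

\paragraph{The width of $QK$.}
For $u\ge\ell$, \eqref{eq:pisier} gives $\log\mathsf N(QK,uB)\lesssim d(\ell/u)^{2\theta}$. For $u<\ell$, we have
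\[
\log\mathsf N(QK,uB)\le Cd+d\log(3\ell/u)\lesssim d(\ell/u)^{2\theta}.
\]
Dudley's inequality now yields
\begin{equation}\label{eq:Q}
\E\sup_{x\in K,\ \|x\|\le t}\ip{Qg}{x}\lesssim\int_0^t\sqrt d\,(\ell/u)^\theta\,du\lesssim\sqrt d\,a(d)^\theta t^{1-\theta}.
\end{equation}

\paragraph{Averaging.}
Let $\bar Q$ be the Haar average of $OQO^{-1}$ over the elements $O$ of the group. The left side of \eqref{eq:Q} is convex in the operator $Q$ and is unchanged by conjugation. Hence \eqref{eq:Q} also holds for $\bar Q$.

On $V_l$ we have $0\preceq\bar Q\preceq I$ and $\operatorname{Tr}(I-\bar Q)\le d/4$. So at most $d/2$ eigenvalues of $\bar Q$ are below $1/2$. Let $E_l$ be spanned by the eigenvectors with eigenvalue at least $1/2$. This space is invariant because $\bar Q$ commutes with the group. Since $P_l\preceq4\bar Q^2$, monotonicity in the covariance gives \eqref{eq:width}. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

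\paragraph{Privacy.}
Replacing one record of server $s$ changes its clipped average at level $l$ by at most $2\tau_l/n_s$. Divide each level by the standard deviation of its noise. The whole message then has squared sensitivity at most
\[
\sum_l\frac{\pi_l\eps_s^2}{2\log(2/\delta_s)}\le\frac{\eps_s^2}{2\log(2/\delta_s)} .
\]
It is therefore $(\eps_s,\delta_s)$-private \cite[Theorem~A.1]{DR}. If $2\log(2/\delta_s)$ is replaced by $1$ in the noise variance, it is $(\eps_s^2/2)$-zero-concentrated private \cite{BS}, as needed for Remark~\ref{rem:zcdp}.

\paragraph{Decomposition of the error.}
Put $L=\kappa\log(2/\delta')$ and $\eta_l=U_l-P_l(X-f_0)$. Write
\[
\bar T_l-P_l(f-f_0)=\Delta_l^{\rm cur}+\Delta_l^{\rm meas}+\Delta_l^{\rm clip}+\Delta_l^{\rm priv}.
\]
The first three terms are the averages over individuals, with weights $\omega_{sl}/n_s$, of $P_l(X-f)$, of $\eta_l$, and of $[U_l]_{\tau_l}-U_l$. The last term is the aggregated privacy noise. The weights satisfy
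\begin{equation}\label{eq:weights}
\sum_s\frac{\omega_{sl}^2}{n_s}\le\frac1{\Gamma(D_l')},\qquad
\sum_s\frac{\omega_{sl}^2}{n_s^2\eps_s^2}\le\frac1{D_l'\,\Gamma(D_l')} .
\end{equation}
Let $G$ be the sum of $\Delta_l^{\rm meas}+\Delta_l^{\rm priv}$ over the fine levels. Define $\Delta$ by
\[
f_0+\sum_l\bar T_l=f+G+\Delta .
\]
We bound $\Delta$ in the norm of $H$, and $G$ in a weaker seminorm.

\paragraph{Variation between curves.}
Since $D_l'\le D_l$, \eqref{eq:weights} gives $\E\|\Delta_l^{\rm cur}\|^2\le\rho_l^2D_l/\Gamma(1)$. By \eqref{eq:radii}, the sum over $l$ is $\lesssim1/\Gamma(1)$.

\paragraph{Clipping.}
In both designs $\E\|\eta_l\|^2\lesssim D_l/m$. Under the common design, Gaussian concentration gives
\[
\mathbb P\big(\|\eta_l\|>(\sqrt{D_l}+u)/\sqrt m\big)\le e^{-u^2/2}.
\]
Under the independent design,
\[
\mathbb P\big(\|\eta_l\|>C(1+u)\sqrt{D_l/m}\big)\le2e^{-u^2}.
\]
To see the latter, condition on $X$. The part of $\eta_l$ that involves $X-f_0$ has bounded differences $4R\sqrt{D_l}/m$ in the design points. The part that involves the errors $\xi_j$ is Gaussian given the design, with total variance at most $D_l/m$.

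Let $\bar D=D_l\vee D_*$. We have $D_lb_l\ge\bar D^{\gamma}$ and $b_l\log(2D_*)\gtrsim\log(2\bar D)$. In both designs, the deviation $\tau_l-\rho_l$ thus corresponds to $u^2\gtrsim C_0^2\log(2\bar D)$. Clipping moves $U_l$ by at most $(\|\eta_l\|-\tau_l+\rho_l)_+$. Integrating the tails and using Jensen's inequality gives, for $C_0$ large,
\[
\E\|\Delta_l^{\rm clip}\|^2\lesssim\bar D^{-2\beta-1}.
\]
The sum over $l$ is $\lesssim D_*^{-2\beta}\le r^2$.

\paragraph{Coarse levels.}
We use \eqref{eq:weights} and the bound $1/\pi_l\lesssim D_l^\gamma\wedge b_l$ to get
\[
\E\|\Delta_l^{\rm meas}+\Delta_l^{\rm priv}\|^2
\lesssim\frac{\log(2/\delta')\,\tau_l^2}{\pi_l\,\Gamma(D_l)}
\lesssim L\,\frac{\rho_l^2D_l^{\gamma}}{\Gamma(D_l)}+L\,\frac{D_lb_l^2}{m\Gamma(D_l)} .
\]
The first term is at most $L\rho_l^2D_l^{1+\gamma}/\Gamma(1)$. For the second there are two cases.
\begin{itemize}
\item If $D_l\le D_*$, it is at most $Lr^2(D_l/D_*)^{1-2\gamma}$, by \eqref{eq:r}.
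\item If $D_l>D_*$, then $D_l/m\le\rho_l^2$ because the level is coarse. The term is then at most $L\rho_l^2D_l^{1+2\gamma}/\Gamma(1)$.
\end{itemize}
These bounds are summable, by \eqref{eq:radii} and $\gamma<1/2$. The levels are orthogonal, and the component of $\Delta$ orthogonal to $V$ has norm $\lesssim r$. Therefore
\begin{equation}\label{eq:Delta}
\E\|\Delta\|^2\lesssim L\big(1/\Gamma(1)+r^2\big).
\end{equation}

\paragraph{Fine levels.}
These occur only in the construction based on Lemma~\ref{lem:mra}. Define
\[
\|z\|_*=\sup\{\ip zx:\ x\in K,\ \|x\|\le r\},\qquad
\sigma_*^2=\frac{r^2}{D_*},\qquad
\sigma_l^2=Lb_l^2\,\frac{D_l}{D_*}\,\sigma_*^2 .
\]
A centered Gaussian vector $z$ in $E_l$ with covariance at most $\sigma^2I$ satisfies $\E\|z\|_*^2\lesssim\sigma^2w_l(r)^2$.

At a fine level, $\tau_l^2/\pi_l\lesssim\kappa D_lb_l^2/m$. By \eqref{eq:weights} and \eqref{eq:r}, the covariance of $\Delta_l^{\rm priv}$ is at most $C\sigma_l^2I$. Under the common design, $\Delta_l^{\rm meas}$ is Gaussian with covariance at most $\sigma_*^2I$.

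Under the independent design, index all $mN$ measurements by $k$. A measurement on server $s$ has weight $c_k=\omega_{sl}/(n_sm)\le\sigma_*^2$, and $\sum_kc_k=1$. Condition on the curves. Then apply symmetrization, the contraction principle with $|X-f_0|\le2R$, and the comparison of Rademacher with Gaussian sums \cite{LT}. This gives
\[
\E\|\Delta_l^{\rm meas}\|_*^2
\lesssim\E\Big\|\sum_kc_k\xi_k\phi_l(\zeta_k)\Big\|_*^2
\lesssim w_l(r)^2\ \E\Big\|\sum_kc_k^2\,\phi_l(\zeta_k)\otimes\phi_l(\zeta_k)\Big\|_{\rm op}.
\]
We now use the matrix Chernoff inequality \cite[Theorem~5.1.1]{Tropp}. For independent positive semidefinite $d\times d$ matrices $M_k$ of norm at most $\mu$, it gives $\E\|\sum_kM_k\|_{\rm op}\le2\|\sum_k\E M_k\|_{\rm op}+\mu\log d$. Since $\E\,\phi_l(\zeta)\otimes\phi_l(\zeta)=I_{E_l}$, the last expectation is at most
\[
2\sigma_*^2+\sigma_*^4D_l\log D_l=\sigma_*^2\Big(2+\frac{D_l}{D_*}\,r^2\log D_l\Big)\lesssim\sigma_l^2 .
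\]
Here we used $r^2\log D_*\lesssim1$ and $\log(D_l/D_*)\lesssim b_l$.

In both designs, Minkowski's inequality, \eqref{eq:width} and $a(D_l)\le r(D_l/D_*)^{-\alpha}$ now give
\begin{equation}\label{eq:G}
\big(\E\|G\|_*^2\big)^{1/2}
\lesssim\sum_{D_l>D_*}\sigma_l\sqrt{D_l}\,a(D_l)^\theta r^{1-\theta}
\le\sqrt L\,r^2\sum_{D_l>D_*}\Big(\frac{D_l}{D_*}\Big)^{1+\gamma-\alpha\theta}
\lesssim\sqrt L\,r^2 .
\end{equation}

\paragraph{Combining the bounds.}
Let $x=\Pi_\cF(f+G)-f$, which lies in $K$. The variational inequality for the projection gives $\|x\|^2\le\ip Gx$. If $\|x\|>r$, then $rx/\|x\|\in K$, and so $r\|x\|\le\|G\|_*$. In all cases $\|x\|\le r+\|G\|_*/r$. Since $\Pi_\cF$ is $1$-Lipschitz,
\[
\|\hat f-f\|\le\|\Delta\|+r+\|G\|_*/r .
\]
The theorem follows from \eqref{eq:Delta} and \eqref{eq:G}. \qed

\section{Proofs for the lower bounds}

\subsection{Proof of Lemma~\ref{lem:prior}}

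Write $a=a(D)$. A maximal $a(2D)/(2A)$-separated subset of $\cF$ is a cover, so it has more than $2^{2D}$ points. Also, $\cF$ is covered by $2^D$ balls of radius $2Aa$. One of these balls therefore contains $2^D$ points that are $ca$-separated.

Let $f_1$ be one of these points, and write their convex hull as $f_1+K_0$. Then $f_1+K_0\subset\cF$, and $\|x\|\le R_0:=4Aa$ on $K_0$. Identify the span of $K_0$ with $\R^d$. By Sudakov's inequality,
\[
w:=\E\sup_{x\in K_0}\ip gx\gtrsim a\sqrt D .
\]
Put $\lambda=R_0^2/w\lesssim a/\sqrt D$. With $g'$ an independent copy of $g$, define
\[
p(y)=\Pi_{K_0}(\lambda y),\qquad\psi(y)=f_1+\E\,p\big((y+g')/\sqrt2\big).
\]
By convexity, $\psi$ takes values in $\cF$.

\paragraph{Derivatives.}
The map $\psi$ is smooth and $\lambda$-Lipschitz. Gaussian integration by parts gives $\partial_j\psi(y)=\E[g_j'\,p((y+g')/\sqrt2)]$. The $g_j'$ are orthonormal, so Bessel's inequality gives $\sum_j\|\partial_j\psi(y)\|^2\le R_0^2$. Under the independent design, for almost every $t$, all $x\in K_0$ satisfy $|x(t)|\le2R$. Bessel's inequality applied to the values at $t$ gives the pointwise bound.

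\paragraph{Variance.}
The point $p(y)$ maximizes $\lambda\ip yx-\|x\|^2/2$ over $K_0$. Hence
\[
\ip y{p(y)}\ge\sup_{x\in K_0}\ip yx-\frac{R_0^2}{2\lambda},\qquad\text{and so}\qquad\E\ip g{p(g)}\ge\frac w2 .
\]
Let $x(g)=\psi(g)-\E\psi(g)$, which lies in $K\cap\R^d$, and let $v^2=\E\|x(g)\|^2$. The conditional mean of $g$ given $g''=(g+g')/\sqrt2$ is $g''/\sqrt2$. Therefore
\begin{equation}\label{eq:corr}
\E\ip g{x(g)}\ge w/(2\sqrt2)\gtrsim a\sqrt D .
\end{equation}
In particular, $v>0$.

Let $F=\sup\{\ip gx:\ x\in K\cap\R^d,\ \|x\|\le v\}$. Since $K$ is convex and contains $0$, we have $\ip g{x(g)}\le F\,(1+\|x(g)\|/v)$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:corr} is at most $2(\E F^2)^{1/2}\lesssim\E F$. Dudley's inequality, written with entropy numbers, gives for every $k\ge1$
\[
\E F\lesssim\sum_{j\ge0}2^{j/2}\big(v\wedge a(2^j)\big)\lesssim\sqrt k\,\big(v+a(k)\big).
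\]
The last step uses $\alpha>1/2$. Taking $k=MD$ and comparing with \eqref{eq:corr}, we obtain
\[
a\lesssim\sqrt M\,v+M^{1/2-\alpha}a .
\]
For a large constant $M$, this gives $v\gtrsim a$. \qed

\subsection{Proof of Lemma~\ref{lem:vt}}

Let $q(T)=\E[\psi(g)\mid T]-\E\psi(g)$. The Bayes risk equals $\E\|\psi(g)-\E\psi(g)\|^2-\E\|q\|^2$, so it suffices to bound $\E\|q\|^2$.

Put $u(y)=\E[q(T)\mid g=y]$ and $M=\E[\dot\ell\mid T,g]$. Then $\nabla u(y)=\E[q(T)\otimes M\mid g=y]$. Let $g_t=tg+\sqrt{1-t^2}\,g'$, where $g'$ is a standard Gaussian vector independent of $(g,T)$. The Gaussian covariance identity gives
\begin{align*}
\E\|q\|^2&=\E\ip{u(g)}{\psi(g)-\E\psi(g)}
=\int_0^1\E\ip{\nabla u(g)}{\nabla\psi(g_t)}_{\rm HS}\,dt\\
&=\int_0^1\E\ip{q(T)}{\nabla\psi(g_t)M}\,dt
\ \le\ \lambda\,(\E\|q\|^2)^{1/2}(\E\|M\|^2)^{1/2}.
\end{align*}
Hence $\E\|q\|^2\le\lambda^2\,\E\|M\|^2$. \qed

\subsection{Proof of Lemma~\ref{lem:fisher}}

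The servers' data are independent, and they remain independent conditionally on $T$. This follows by induction on the messages: given the board, the next message is generated from the data of one server only.

Let $h_s=\sum_ih(Z_i^{(s)})$ and $M_s(T)=\E[h_s\mid T]$. For $s\ne s'$, conditional independence gives $\E\ip{M_s}{M_{s'}}=\E\ip{h_s}{h_{s'}}=0$. This proves the identity. Jensen's inequality gives $J_s\le n_s\operatorname{Tr}\Sigma$ and $\E\|M_s\|^4\le(n_sb)^4$.

Fix $s$ and $i$. Let $T'$ be the transcript obtained when $Z_i^{(s)}$ is replaced by an independent copy. Then $T'$ has the law of $T$ and is independent of $Z_i^{(s)}$. Let $p$ and $p'$ be densities of $(Z_i^{(s)},T)$ and $(Z_i^{(s)},T')$ with respect to a common measure. Pointwise,
\[
|p-p'|\le(e^{\eps_s}-1)p'+(p-e^{\eps_s}p')_++(p'-e^{\eps_s}p)_+ .
\]
By privacy, each of the last two terms has integral at most $\delta_s$. They are also bounded by $p$ and $p'$, respectively.

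Consider $F(z,t)=\ip{M_s(t)}{h(z)}$. Under $p'$ it has mean zero and second moment at most $\|\Sigma\|_{\rm op}J_s$. Under both laws, its second moment is at most $(n_sb^2)^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:attack}
\E F(Z_i^{(s)},T)\le2\eps_s\sqrt{\|\Sigma\|_{\rm op}J_s}+2\sqrt{\delta_s}\,n_sb^2 .
\end{equation}
The left sides sum over $i$ to $J_s$. Thus
\[
J_s\le\tfrac12J_s+2n_s^2\eps_s^2\|\Sigma\|_{\rm op}+2n_s^2\sqrt{\delta_s}\,b^2,
\]
which is the claim.

In the setting of Remark~\ref{rem:zcdp}, we have $\chi^2(p\,\|\,p')\le e^{\eps_s^2}-1\le2\eps_s^2$. Then \eqref{eq:attack} holds without its last term. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

(a) Choose $f_1,f_2\in\cF$ at distance $\operatorname{diam}\cF$. Given $y\in\R$, let $X=f_2$ with probability $1/2+\eta\sin y$, and $X=f_1$ otherwise, where $\eta\le1/4$. The score of this Bernoulli choice is bounded by $4\eta$. The score of a record is its conditional expectation, so it obeys the same bound.

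Since $\sqrt{\delta_s}\le\eps_s^2$, Lemma~\ref{lem:fisher}, applied for each $y$, gives $\sum_sJ_s\lesssim\eta^2\Gamma(1)$. By Lemma~\ref{lem:vt},
\[
\cR\ge(\operatorname{diam}\cF)^2\big(c\eta^2-C\eta^4\Gamma(1)\big).
\]
Take $\eta^2$ to be a small multiple of $1/\Gamma(1)$.

(b) Let $D=\lceil MD_*\rceil$, with $M\ge1$ a constant chosen below. Take $\psi$ from Lemma~\ref{lem:prior}. Given $y$, let every curve equal $\psi(y)$. The score of one record is
\[
\sqrt m\,\nabla\psi(y)^{\top}W\quad\text{(common)},\qquad
\sum_{j=1}^m\xi_j\nabla_y[\psi(y)(\zeta_j)]\quad\text{(independent)} .
\]
In both designs its covariance is $\Sigma=m\nabla\psi(y)^\top\nabla\psi(y)$. Since $D\ge D_*$, Lemma~\ref{lem:prior} and \eqref{eq:r} give
\[
\operatorname{Tr}\Sigma\lesssim mr^2=\frac{D_*}{\Gamma(D_*)},\qquad
\|\Sigma\|_{\rm op}\lesssim\frac{mr^2}{D_*}=\frac1{\Gamma(D_*)} .
\]
Given the design, the score is Gaussian with total variance $\lesssim m$. We may therefore take $b^2\lesssim m$. By \eqref{eq:standing}, $\sqrt{\delta_s}\,b^2\lesssim\eps_s^2/N\le\eps_s^2/\Gamma(D_*)$. Lemma~\ref{lem:fisher} now gives
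\[
\sum_sJ_s\lesssim\sum_s\frac{(n_sD_*)\wedge(n_s^2\eps_s^2)}{\Gamma(D_*)}=D_*,
\]
with a constant that does not depend on $M$ or $y$. By Lemma~\ref{lem:vt},
\[
\cR_0\ge c\,a(D)^2-C\,\frac{a(D)^2}{D}\,D_*\ge a(D)^2\Big(c-\frac CM\Big).
\]
Choose $M\ge2C/c$ and use $a(D)\ge(2M)^{-\beta}a(D_*)$. \qed

\section{Proofs of the remaining results}

\subsection{Proofs of the corollaries}

In Corollary~\ref{cor:hom}, equation \eqref{eq:rate} gives $D_*=(Smn)^{1/(2\alpha+1)}\wedge(Smn^2\eps^2)^{1/(2\alpha+2)}$. Substituting this in \eqref{eq:main} proves the claim.

For Corollary~\ref{cor:holder}, let $\|h\|_m^2=m^{-1}\sum_jh(j/m)^2$. Polynomial interpolation on groups of consecutive grid points gives the standard inequalities
\begin{equation}\label{eq:grid}
\|h\|_{L_2}\lesssim\|h\|_m+m^{-\alpha},\qquad\|h\|_m\lesssim\|h\|_{L_2}+m^{-\alpha},\qquad h\in\mathcal H^\alpha(2R).
\end{equation}
In either norm, an estimator can be projected onto the H\"older ball without increasing its error. The $L_2$ risk is also $\gtrsim m^{-2\alpha}$, because the ball contains a function of norm $\gtrsim m^{-\alpha}$ that vanishes on the grid. By \eqref{eq:grid}, the $L_2$ minimax risk is thus of order $m^{-2\alpha}+\cR$, where $\cR$ is the risk in $(\R^m,\|\cdot\|_m)$.

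The entropy numbers and Kolmogorov widths of the H\"older ball in the supremum norm are $\lesssim k^{-\alpha}$. So (W) and the upper bound in (E) hold for $\|\cdot\|_m$, uniformly in $m$. The proof of Theorem~\ref{thm:upper} uses nothing more, and the upper bound follows.

Theorem~\ref{thm:lower}(a) gives $\cR\gtrsim1/\Gamma(1)$. The entropy numbers in $L_2$ are $\gtrsim k^{-\alpha}$, so by \eqref{eq:grid} the lower bound in (E) holds for $k\le cm$. If $D_*\le c'm$, Theorem~\ref{thm:lower}(b) gives $\cR\gtrsim D_*^{-2\alpha}$. Otherwise $D_*^{-2\alpha}\lesssim m^{-2\alpha}$. \qed

\subsection{Proof of Theorem~\ref{thm:central}}

The lower bound is Theorem~\ref{thm:lower}(b). For the upper bound we use private hypothesis selection \cite{BKSW}. Suppose that one of $M$ given distributions is within total variation distance $t$ of the law of the records, and that
\[
n\ge C\log(2M/\eta)\Big(\frac1{t^2}+\frac1{t\eps}\Big).
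\]
Then an $(\eps,0)$-private algorithm returns a candidate within distance $4t$ with probability at least $1-\eta$.

For $f,f'\in\cF$, the total variation distance between the laws of a record is $2\Phi(\|f-f'\|/2)-1\asymp\|f-f'\|$, where $\Phi$ is the standard normal distribution function. As candidates, take a $Cr$-net of $\cF$ with at most $2^{\lceil D_*\rceil}$ points, and let $\eta=r^2/2$. Then $\log(2M/\eta)\lesssim D_*$.

By \eqref{eq:r}, $n\ge D_*/r^2$ and $n\eps\ge D_*/r$. So the condition on $n$ holds when $t$ is a large multiple of $r$, and the risk is $\lesssim r^2$. If this choice gives $t\ge1$, a constant estimator already has risk $\lesssim r^2$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

\paragraph{(a)}
In $\ell_2$, let $\cF=\{x:\sum_jj^{\alpha-1/2}|x_j|\le1\}$. Its entropy numbers are of order $k^{-\alpha}$ \cite{Carl}. Take an integer $D\le S$ and put $u=D^{1/2-\alpha}\le1$. The class contains $0$ and $u\mathbf e_j$ for $j\le D$, where the $\mathbf e_j$ are the unit vectors.

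Let $Q_0$ and $Q_j$ be the laws of $T$ under $f=0$ and $f=u\mathbf e_j$. Let $Q_{j,s}$ be its law when only server $s$ samples from $u\mathbf e_j$, and the others sample from $0$. The likelihood ratio of one record is $\Lambda_j=\exp(uZ_j-u^2/2)$.

Under $f=0$, the vector $h=(\Lambda_j-1)_{j\le D}$ has covariance $(e^{u^2}-1)I$, and we may take $b^2\lesssim Du^2$. Lemma~\ref{lem:fisher} gives
\[
\sum_{j\le D}\chi^2(Q_{j,s}\,\|\,Q_0)=J_s\lesssim u^2(1+D/S)\lesssim u^2 .
\]
By \cite[Lemma~2]{BGMNW}, the squared Hellinger distance satisfies $\mathrm H^2(Q_j,Q_0)\le C\sum_s\mathrm H^2(Q_{j,s},Q_0)$. That lemma needs only that the likelihood of the transcript factorizes over servers, which follows from their conditional independence. Since $\mathrm H^2\le\chi^2$, some $j$ satisfies
\[
\mathrm H^2(Q_j,Q_0)\lesssim Su^2/D=SD^{-2\alpha}.
\]
Let $D$ be a large multiple of $S^{1/(2\alpha)}$, which is at most $S$ for large $S$. Le Cam's two-point bound gives $\cR_0\gtrsim u^2\asymp S^{-(2\alpha-1)/(2\alpha)}$. Finally, $\frac{2\alpha-1}{2\alpha}<\frac\alpha{\alpha+1}$ exactly when $\alpha<1$.

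\paragraph{(b)}
Split the coordinates of $\ell_2$ into blocks $x^{(l)}$, $l\ge0$, of sizes $d_l=\lceil\exp(2^{l/\alpha})\rceil$. Let
\[
\cF=\{x:\ \|x^{(l)}\|_1\le2^{-l}\text{ for all }l\}.
\]

We first check (E). Let $t=2^{-J}$. The vertices of block $J$ form a $t$-separated set of size at least $\exp(t^{-1/\alpha})$. For a cover, discard the blocks $l>J$, which have total norm at most $t$. Fix $\eta>0$ with $2+2\eta<1/\alpha$, and cover each block $l\le J$ to accuracy $t2^{-\eta(J-l)}$. By Maurey's bound, the unit ball of $\ell_1^d$ has a Euclidean $v$-net of log-cardinality $\lesssim v^{-2}\log(2d)$. We obtain a $Ct$-net of $\cF$ of log-cardinality
\[
\lesssim\sum_{l\le J}2^{(2+2\eta)(J-l)}\,2^{l/\alpha}\lesssim t^{-1/\alpha}.
\]
Hence $e_k(\cF)\asymp k^{-\alpha}$.

For a large integer $q$, let $n=\lceil q^{3+1/\alpha}\rceil$, $n\eps=q^{3/2}\log q$ and $\delta=(\eps^2/n)^2$. We use a thresholded histogram of the kind employed for selection from unknown domains \cite{DurfeeRogers}. Keep the blocks with $2^l\le q$. They contain $d>q$ coordinates, with $\log d\lesssim q^{1/\alpha}$. Form the $2d$ numbers
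\[
c_{j,\pm}=\pm\frac1n\sum_i\operatorname{sign}(Z_{ij}).
\]
Subtract the $(q+1)$-th largest of them from each, and take positive parts. At most $q$ entries are then nonzero, and replacing a record changes each entry by at most $4/n$. Add $N(0,\sigma^2)$ noise to each nonzero entry, with
\[
\sigma=\frac{4\sqrt{2q\log(4/\delta)}}{n\eps}.
\]
Report the noisy entries that exceed $4/n+\sigma\sqrt{2\log(8q/\delta)}$, and report zero for all others.

For privacy, consider two neighboring data sets. On the entries that are nonzero for both, this is a thresholded $(\eps,\delta/2)$-private Gaussian mechanism. The other entries are at most $4/n$, so under either data set they are all reported as zero with probability at least $1-\delta/8$. Since $\delta/2+(1+e)\delta/8\le\delta$, the output is $(\eps,\delta)$-private.

For accuracy, note that the threshold is $\lesssim1/q$. With probability $1-O(1/q)$, all noise terms are $\lesssim1/q$ in absolute value, and by Hoeffding's inequality every $c_{j,\pm}$ is within $1/q$ of its mean $2\Phi(\pm f_j)-1$. On this event the subtracted value lies in $[0,3/q]$, because $\|f\|_1\le2$. The report thus gives each $(2\Phi(\pm f_j)-1)_+$ to within $C/q$.

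Since $|f_j|\le1$, and the discarded coordinates are at most $1/q$, the report locates $f$ to within $C/q$ in the supremum norm. Return any element of $\cF$ compatible with it, and $0$ if there is none. The inequality $\|x\|_2^2\le\|x\|_\infty\|x\|_1$ gives $\cR_0\lesssim1/q$. On the other hand,
\[
a(D_*)^2\ge(n\eps)^{-\frac{2\alpha}{\alpha+1}}=(q^{3/2}\log q)^{-\frac{2\alpha}{\alpha+1}},
\]
and $3\alpha/(\alpha+1)<1$ because $\alpha<1/2$.

\paragraph{(c)}
Choose disjoint arcs $I_j$ of the circle with lengths $|I_j|=cj^{-2\alpha-1}$. Let $\cF=\{\sum_jx_j\mathbf 1_{I_j}:|x_j|\le1\}$. In $L_2$ this is a hyperrectangle with sides of order $j^{-\alpha-1/2}$, so $e_k(\cF)\asymp k^{-\alpha}$ \cite{Carl}.

Consider two sign vectors $x$ that differ only in coordinate $j$. Their samples can be coupled so that they differ in $n|I_j|$ records on average. Each differing record changes the law of $T$ by at most $e^\eps-1+\delta\le3\eps$ in total variation. So the two laws of $T$ are within $1/2$ whenever $|I_j|\le1/(6n\eps)$. Assouad's lemma gives
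\[
\cR_0\gtrsim\sum_{j:\ |I_j|\le1/(6n\eps)}|I_j|\asymp(n\eps)^{-\frac{2\alpha}{2\alpha+1}} .
\]
For $\eps=n^{-1/2}$ this is $n^{-\alpha/(2\alpha+1)}$, whereas the rate in \eqref{eq:main} is $n^{-\alpha/(\alpha+1)}$. \qed

\end{document}
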